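\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\tO}{\widetilde O}

\title{A Fully Dynamic $(1+\varepsilon)$-Approximation for Metric Bipartite Matching\\
with Almost-Optimal Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{dynamic metric bipartite matching}: requests and servers enter and leave an arbitrary metric space, and a cheap matching of all current requests must be available after every change. On $n$ points, an optimal matching can be repaired in $O(n^2)$ time. Seth et al.\ (ICLR 2026) reduced the amortized time to $\tO(n^{1+\eta})$ at the price of an $O(1/\eta^{0.631})$ approximation, for fixed servers and without deletions.

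We give a deterministic algorithm that maintains a $(1+\varepsilon)$-approximate matching, under insertions and deletions on both sides, in $\varepsilon^{-3}n^{1+o(1)}$ worst-case time per update. If the two sides have equal size, the time is $\tO(\varepsilon^{-5}n)$. Neither bound depends on the dimension or the aspect ratio of the metric. The dependence on $n$ is almost optimal, because any finite approximation ratio requires $\Omega(n)$ distance queries per update.

The algorithm rests on a sparsification result. For fixed $\varepsilon$, a graph with $\tO(nK)$ edges preserves a near-optimal solution through any $K$ future updates, even if these updates change the optimal cost by an arbitrary factor. The graph for $K$ updates can be computed from the graph for $2K$ updates in almost-linear time.
\end{abstract}

\section{Introduction}

An instance of \emph{metric bipartite matching} consists of a set $R$ of requests and a set $S$ of servers in a metric space, with $|R|\le|S|$ and $n=|R|+|S|$. Each request must receive its own server, and the cost is the sum of the distances between matched points. We call the instance \emph{balanced} if $|R|=|S|$. Up to normalization, the optimal cost is then the $1$-Wasserstein distance between the two point sets. In the \emph{fully dynamic} problem, an update inserts or deletes at most two points while preserving $|R|\le|S|$, and the algorithm must then output a matching. This models a fleet whose vehicles and customers keep changing, or the comparison of two data streams over a sliding window.

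For the static problem, almost-linear-time flow algorithms give a $(1+\varepsilon)$-approximation in $n^{2+o(1)}$ time~\citep{Sherman17,Brand23}. An exact solution can be repaired after an update with $O(1)$ Hungarian searches, in $O(n^2)$ time~\citep{MSD07}. A new point, however, brings only $n$ new distances, so one would like an update time close to $n$.

The usual way to obtain a dynamic $(1+\varepsilon)$-approximation is to recompute occasionally and patch the solution in between~\citep{GP13}. This works when one update has little effect on the optimum, and here it can have a large effect. On the line, place servers at $1,3,\ldots,2q-1$ and requests at $2,4,\ldots,2q$. The optimum sends each request one step to the left and costs $q$. Now insert a request at $0$ and a server at $2q+1$. The new optimum sends each request one step to the right and costs $q+1$, whereas keeping the old edges costs $3q+1$. Thus one round of patching already loses a factor close to $3$. Moreover, deleting one distant pair can shrink the optimum by an arbitrary factor, after which a previously negligible error dominates the cost.

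Known dynamic algorithms give up accuracy in exchange for speed. For points in the plane with polynomial spread, \citet{Goranci25a} maintain an $O(1/\eta)$-approximation in roughly $n^{\eta}$ time per update. In high-dimensional Euclidean space, dynamic tree embeddings give polylogarithmic ratios~\citep{Goranci25b}. The dynamic network simplex method of \citet{XD23} is exact, but its update time depends on the number of pivots. The closest work to ours is that of \citet{Seth26}, who treat general metrics. For a fixed server set and insertions of requests, they maintain an $O(1/\eta^{0.631})$-approximation in $\tO(n^{1+\eta})$ amortized time. This is the dynamic counterpart of a static trade-off of \citet{AS14}. The ratio is unbounded as the exponent of the update time approaches one, and deletions are not supported. This leaves the following question:
\begin{quote}
\emph{Can a near-optimal matching be maintained in an arbitrary metric, under both insertions and deletions, in about the time needed to read the distances from one new point?}
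\end{quote}

\noindent\textbf{Our Contribution.}
We show that it can.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le1$, a deterministic algorithm maintains an explicit $(1+\varepsilon)$-approximate minimum-cost matching in any metric space, under insertions and deletions of requests and servers, in $\varepsilon^{-3}n^{1+o(1)}$ worst-case time per update. If the instance is always balanced, the update time is $\tO(\varepsilon^{-5}n)$.
\end{theorem}

In our bounds, $\tO$ hides only powers of $\log n$. Since the algorithm is deterministic, the updates may depend on its earlier outputs. A folklore adversary argument, included in Section~\ref{sec:lower}, shows that the linear factor is necessary.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm whose approximation ratio is bounded by a function of $n$ makes $\Omega(n)$ amortized distance queries per update. This holds even for balanced instances without deletions.
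\end{theorem}

To prepare for $K$ updates, we compute an \emph{anchor flow}: a near-optimal solution that may leave $O(K)$ points unserved. Its cost is at most a constant times the optimum at \emph{every} time in the next $K$ updates. A later solution differs from the anchor flow along only $O(K)$ paths that matter. We then discard two kinds of edges. Short edges in dense regions are replaced by trees, and each path pays for at most one detour per region. Long edges are replaced by edges at $\tO(K)$ landmarks, placed where the anchor flow is concentrated. Both replacements cause a small \emph{additive} error, so they can be repeated for $K=n,n/2,\ldots,1$ without compounding.

The static tools we use are the flow algorithms of \citet{Brand23} and \citet{Fox24}, sparse neighborhood covers~\citep{ABCP98}, and dynamic trees~\citep{ST83}. Comparing two solutions through the net costs of alternating paths is classical; see \citet{Raghvendra16} for its use in online matching. Our schedule follows the logarithmic method~\citep{BS80} and global rebuilding~\citep{Overmars83}. Hierarchies of sparse certificates in dynamic algorithms go back to \citet{EGIN97}.

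\paragraph{Preliminaries.}
We work on a real RAM. The distance $d(u,v)$ between any two points presented so far, including deleted ones, can be queried in constant time. Distinct points may share a location. We assume that $\varepsilon\ge1/n$ and that $n$ exceeds a constant, since otherwise we can afford to recompute the optimum in $O(n^3)$ time.

We describe one \emph{phase}, which starts with $n$ points and lasts for at most $n/4$ updates. Time $t$ is the moment after the $t$-th update of the phase, and $\OPT_t$ is the optimal cost at that time. All times below lie in the phase.

We represent every update by inserting vertices. Each vertex $v$ has a set $\Gamma(v)$ of allowed net outflows:
\begin{itemize}
\item A request is a \emph{source}, with $\Gamma=\{1\}$.
\item A server is an \emph{optional sink}, with $\Gamma=\{0,-1\}$.
\item A deleted point keeps its vertex and receives a \emph{twin} at the same location. The twin of a server is a source. The twin of a request is a \emph{mandatory sink}, with $\Gamma=\{-1\}$.
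\end{itemize}
In the balanced case we make all sinks mandatory. Let $V_t$ be the vertex set at time $t$. Then $V_t\subseteq V_{t+1}$, $|V_{t+1}\setminus V_t|\le2$, and $|V_t|\le N:=2n$.

Graphs are undirected, and an edge $uv$ has length $d(u,v)$. We write $B_G(v,r)$ for the shortest-path ball of radius $r$ around $v$ in $G$. A \emph{flow} $x$ is a multiset of directed arcs. Its cost $w(x)$ is their total length, and $\net_x(v)$ is the outdegree of $v$ minus its indegree. The \emph{support} of $x$ is the set of underlying edges, and $x$ is \emph{in} $G$ if $G$ contains its support. The \emph{defect} of a flow on $V_t$ is
\[
\df(x)=\sum_{v\in V_t}\ \min_{a\in\Gamma(v)}|\net_x(v)-a|.
\]
A vertex with a nonzero term is \emph{defective}. A flow on $V_t$ with defect zero is \emph{feasible at time $t$}.

\begin{lemma}\label{lem:convert}
At time $t$, there is a feasible flow of cost $\OPT_t$ in which every vertex meets at most one arc. Conversely, a feasible flow $x$ whose support is a forest yields, in $O(N)$ time, a matching of cost at most $w(x)$.
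\end{lemma}

\begin{proof}
For the first claim, take an optimal matching and join each deleted point to its twin by an arc of length zero.

For the second, root each tree of the support. Working upward, pair vertices of net outflow $1$ with vertices of net outflow $-1$, and let each subtree pass its list of unpaired vertices to its parent. The number of pairs separated by an edge is at most the multiplicity of that edge in $x$. We obtain an injection $\pi$ from sources to sinks of total length at most $w(x)$.

Apply $\pi$ to a current request. Whenever the resulting sink is a deleted point or a twin, move to its co-located partner, which is a source, and apply $\pi$ again. Since $\pi$ is injective, these chains are disjoint and end at distinct current servers. The triangle inequality bounds the cost of matching their endpoints.
\end{proof}

\section{Layered Sketch Algorithm}\label{sec:algorithm}

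Let $c_0\ge1$ be the absolute constant in Lemma~\ref{lem:landmarks}, and set
\[
h=\lceil\log_2n\rceil,\qquad
\delta=\frac{\varepsilon}{200h},\qquad
Q=\frac{6c_0\log^2N}{\delta^2},\qquad
K_i=8\cdot2^i.
\]

\paragraph{Sketches.}
A \emph{sketch for time $t$} has three parts:
\begin{itemize}
\item a \emph{backbone} $H$, which is a set of edges on $V_t$;
\item a set $L\subseteq V_t$ of \emph{landmarks};
\item a sequence of \emph{layers}. Layer $j$ has a set $L_j\subseteq V_t$, a radius $\lambda_j\ge0$, and for each $v\in V_t$ a list $\nb_j(v)\subseteq L_j\setminus\{v\}$ whose members are within distance $\lambda_j$ of $v$.
\end{itemize}
The \emph{graph} of the sketch consists of $H$, all edges between $L$ and $V_t$, and all edges $vp$ with $p\in\nb_j(v)$ for some $j$.

A sketch for time $t$ is \emph{$\gamma$-valid until $T$} if the following hold for every $t'\in[t,T]$.
\begin{enumerate}
\item[(V1)] Some flow of cost at most $(1+\gamma)\OPT_{t'}$ is feasible at time $t'$ and has two properties: its arcs with both ends in $V_t$ lie in the graph of the sketch, and every vertex of $V_{t'}\setminus V_t$ meets at most one of its arcs.
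\item[(V2)] Every layer satisfies $|L_j|\lambda_j\le Q\cdot\OPT_{t'}$.
\end{enumerate}

\paragraph{Refinement.}
Given a \emph{parent} sketch for time $t_0$, a time $t\ge t_0$, and an integer $K\ge1$, we construct a \emph{child} sketch for time $t$. Let
\[
L^+=L\cup(V_t\setminus V_{t_0}),
\]
where $L$ is the parent's landmark set. Let $G$ be the parent's graph together with all edges between $L^+$ and $V_t$. The child starts with a copy of the parent's backbone and layers, in which vertices outside $V_{t_0}$ have empty lists. We then perform four steps.
\begin{enumerate}
\item \textbf{Compute an anchor flow.} Apply Lemma~\ref{lem:anchor} to $G$ and $K$, obtaining a flow $x$ and a length $\lambda$. Add the support of $x$ to the backbone.
\item \textbf{Choose landmarks.} Apply Lemma~\ref{lem:landmarks} to obtain the child's landmarks, a set of \emph{marked} vertices, and a landmark $\hub(v)$ for every marked $v$. Add the edge from each marked vertex to its hub to the backbone, omitting loops.
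\item \textbf{Discard long edges.} Append a layer with set $L^+$ and radius $\lambda$. The list of $v$ contains all vertices of $L^+\setminus\{v\}$ within distance $\lambda$ of $v$.
\item \textbf{Thin the layers.} Let $D=\lceil136hQK/\delta\rceil$. For every layer $j$, including the new one, let $F_j$ be the graph formed by the edges $vp$ with $p\in\nb_j(v)$ and $|\nb_j(v)|>D$. Empty these lists. Add a breadth-first spanning tree of each component of $F_j$ to the backbone.
\end{enumerate}

\paragraph{Schedule.}
Level $h$ has a single sketch, for time $0$. Its landmark set is $V_0$, and it has no backbone edges or layers.

For $0\le i<h$, level $i$ has a sketch for every time $t$ divisible by $2^i$. It is obtained by refining, with $K=K_i$, the level-$(i+1)$ sketch for time
\begin{equation}\label{eq:parent}
t_0=\max\bigl\{0,\ 2^{i+1}\bigl(\lfloor t/2^{i+1}\rfloor-1\bigr)\bigr\},
\qquad\text{so that}\qquad t-t_0\le3\cdot2^i.
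\end{equation}
The sketches for time $0$ are built during initialization. For $t>0$, the work is divided evenly among updates $t,\ldots,t+2^i-1$. By~\eqref{eq:parent}, the parent is complete before this work begins.

The level-$0$ sketch for time $t$ is finished during update $t$. We compute a $(1+\delta)$-approximate cheapest feasible flow in its graph and output the matching given by Lemma~\ref{lem:convert}.

\section{Implementation}\label{sec:implementation}

We use the following deterministic algorithms for graphs with $O(N)$ vertices and at most $m$ edges, where $m\ge N$.
\begin{enumerate}
\item[(T1)] Exact maximum flows and minimum-cost flows in directed graphs with polynomially bounded integral demands, costs, and capacities can be computed in $m^{1+o(1)}$ time~\citep{Brand23}.
\item[(T2)] A $(1+\delta)$-approximate, possibly fractional, minimum-cost flow in an uncapacitated undirected graph with arbitrary positive lengths can be computed in $\tO(\delta^{-2}m)$ time~\citep{Fox24}.
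\item[(T3)] Given a weighted undirected graph $G$ and $r>0$, one can compute in $\tO(m)$ time a family of clusters such that every ball $B_G(v,r)$ lies in a cluster, every cluster has diameter $O(r\log N)$ in $G$, and every vertex lies in $O(\log N)$ clusters~\citep{ABCP98}.
\end{enumerate}
Edges of length zero are contracted before applying (T2) or (T3) and restored afterward.

We also use standard cycle canceling with dynamic trees~\citep{ST83}. In $O(m\log N)$ time, it makes the support of an uncapacitated flow a forest without changing any net outflow or increasing the cost.

\subsection{Computing the anchor flow}

For $\lambda>0$, write $\Phi_\lambda(x)=w(x)+\lambda\df(x)$.

\begin{lemma}\label{lem:solver}
Given a graph $G$ on $V_t$ and $\lambda>0$, we can compute a flow in $G$ with forest support that minimizes $\Phi_\lambda$ within a factor $1+\delta$. The running time $\tau(m)$ is $m^{1+o(1)}$ in general and $\tO(\delta^{-2}m)$ in the balanced case.
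\end{lemma}

\begin{proof}
Add a root, joined to every vertex by an uncapacitated edge of length $\lambda$. Give each optional sink an additional arc to the root, with cost zero and capacity one. Sources supply one unit, mandatory sinks demand one unit, and the root balances the total. The cheapest extension of a flow $x$ in $G$ to this network costs exactly $\Phi_\lambda(x)$.

In the balanced case there are no capacitated arcs. Apply (T2), cancel cycles, and remove the root. The result is integral, because a flow on a forest is determined by its integral net outflows.

In general, use binary search and (T1) to find the least $b\ge0$ such that the arcs of cost at most $b$ can route the demands. If $b=0$, that routing is optimal. Otherwise the optimum lies in $[b,N^2b]$, because an acyclic integral routing consists of at most $N$ paths with at most $N$ arcs each. Delete the arcs of cost greater than $N^2b$, and round the other costs up to multiples of $\delta b/N^2$. This increases the optimum by at most $\delta b$. After scaling, the costs are polynomially bounded integers. Replace infinite capacities by $N$, apply (T1), remove the root, and cancel cycles.
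\end{proof}

Suppose that $G$ contains a flow of defect at most $K$, and let $\opt_K(G)$ be the minimum cost of such a flow. Let $\beta_K\ge0$ be the least threshold for which the edges of length at most $\beta_K$ carry such a flow.

The least defect attainable on a connected component $C$ is the distance from $0$ to the integer interval $\sum_{v\in C}\Gamma(v)$. It is attained by pairing sources with sinks along a spanning tree. Hence Kruskal's algorithm finds $\beta_K$, and a corresponding flow with forest support, in $O(m\log N)$ time. Also,
\begin{equation}\label{eq:bottleneck}
\beta_K\le\opt_K(G)\le N^2\beta_K.
\end{equation}

\begin{lemma}[Anchor flow]\label{lem:anchor}
Suppose that $G$ contains a flow of defect at most $K$, where $K\ge1$. With $O(\log N)$ calls to Lemma~\ref{lem:solver}, we can compute $\lambda\ge0$ and a flow $x$ in $G$ with forest support such that
\begin{enumerate}
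\item[(a)] $\lambda K\le\opt_K(G)$;
\item[(b)] $w(x)\le8\lambda K$ and $\df(x)\le8K$;
\item[(c)] every flow $x'$ in $G$ with $\df(x')\le\df(x)$ satisfies $w(x')\ge w(x)-8\delta\lambda K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta_K=0$, take $\lambda=0$ and the zero-cost flow found above. Otherwise, let $p(\lambda)$ be the objective value returned by Lemma~\ref{lem:solver}. Then
\begin{equation}\label{eq:penalty}
p(\lambda)\le2\bigl(\opt_K(G)+\lambda K\bigr).
\end{equation}
Try $\lambda=2^a\beta_K/K$ for $a=0,1,\ldots$, and stop at the first value with $p(\lambda)\le8\lambda K$. By~\eqref{eq:bottleneck} and~\eqref{eq:penalty}, this takes $O(\log N)$ trials. Let $x$ be the last flow returned. The stopping condition gives~(b).

If $a=0$, then (a) follows from~\eqref{eq:bottleneck}. If $a>0$, it follows from
\[
4\lambda K<p(\lambda/2)\le2\opt_K(G)+\lambda K.
\]
Finally, every flow $x'$ in $G$ satisfies
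\[
\Phi_\lambda(x')\ge(1-\delta)\Phi_\lambda(x)\ge\Phi_\lambda(x)-8\delta\lambda K,
\]
which gives~(c).
\end{proof}

The same tools implement the output step. If $\beta_0=0$, we already have a feasible flow of cost zero. Otherwise, call Lemma~\ref{lem:solver} with $\lambda=3N^2\beta_0$. The returned objective value is at most $(1+\delta)\opt_0(G)<\lambda$, so the flow has defect zero.

\subsection{Landmarks and trees}

Let $\nu(v)$ be the total length of the arcs of $x$ incident to $v$, counted with multiplicity. For a vertex set $U$, let $\nu(U)=\sum_{v\in U}\nu(v)$.

\begin{lemma}[Landmarks]\label{lem:landmarks}
Given the output of Lemma~\ref{lem:anchor}, we can compute in $\tO(m)$ time a radius $r\le\lambda$, a set of marked vertices, and at most $c_0K\delta^{-2}\log^2N$ landmarks such that
\begin{enumerate}
\item[(a)] every defective vertex of $x$ is marked;
\item[(b)] every marked vertex $v$ has a landmark $\hub(v)$ with $d(v,\hub(v))\le\delta\lambda$;
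\item[(c)] every unmarked vertex $v$ satisfies $\nu(B_G(v,r))\le\delta r$.
\end{enumerate}
Moreover, $r>0$ whenever $\lambda>0$.
\end{lemma}

\begin{proof}
Mark each of the at most $8K$ defective vertices and make it its own hub. If $\lambda=0$, then $w(x)=0$, and we finish with $r=0$.

Otherwise, apply (T3) with $r=\Theta(\delta\lambda/\log N)$, chosen small enough that $r\le\lambda$ and every cluster has diameter at most $\delta\lambda$. Call a cluster $C$ \emph{heavy} if $\nu(C)>\delta r$. Choose one landmark in each heavy cluster, and mark all vertices of these clusters. This gives~(b).

Since $\nu(V_t)=2w(x)\le16\lambda K$, the number of heavy clusters is
\[
O\!\left(\frac{\lambda K\log N}{\delta r}\right)=O(K\delta^{-2}\log^2N).
\]
If $v$ is unmarked, a cluster containing $B_G(v,r)$ cannot be heavy. This gives~(c).
\end{proof}

The next lemma adapts the familiar bound on the diameter of a graph with large minimum degree.

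\begin{lemma}[Short trees]\label{lem:trees}
In Step~4, the diameters of the spanning trees of the components of $F_j$ sum to at most $8|L_j|\lambda_j/D$.
\end{lemma}

\begin{proof}
Fix a component $C$. Every edge of $C$ has an endpoint with more than $D$ neighbors in $L_j\cap C$. Consider a path in $C$ with the fewest edges between its ends, say $q$ edges. Choose such an endpoint on each of its edges numbered $1,5,9,\ldots$. The chosen vertices are pairwise at least three edges apart, so their neighborhoods are disjoint. Therefore $q\le4|L_j\cap C|/D$.

A path in the breadth-first tree thus has at most $8|L_j\cap C|/D$ edges, each of length at most $\lambda_j$. Sum over the components.
\end{proof}

\paragraph{Efficiency.}
A level-$i$ sketch has at most $c_0K_i\delta^{-2}\log^2N$ landmarks. This includes level $h$, because $n\le K_h$. By~\eqref{eq:parent}, every refinement at level $i$ therefore satisfies
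\begin{equation}\label{eq:Lplus}
|L^+|\le2c_0K_i\delta^{-2}\log^2N+6\cdot2^i\le QK_i/2.
\end{equation}

\begin{lemma}\label{lem:time}
Let $U=\varepsilon^{-3}n^{1+o(1)}$ in general and $U=\tO(\varepsilon^{-5}n)$ in the balanced case. A phase can be initialized in $O(nU)$ time, and each of its updates takes $O(U)$ time.
\end{lemma}

\begin{proof}
A sketch has at most $h$ layers. Each refinement adds at most $(h+2)N$ backbone edges. After thinning, each layer has at most $ND$ edges. Including the landmark edges, a level-$i$ sketch has size
\[
O\bigl(Nh^2+NQK_i+Nh^2QK_i/\delta\bigr)=O\bigl(2^in\varepsilon^{-3}\log^7n\bigr).
\]
By~\eqref{eq:Lplus}, the same asymptotic bound $m_i$ holds for the graph $G$ used to build it.

The refinement takes $O(\tau(m_i)\log N)+\tO(m_i)$ time, spread over $2^i$ updates. The output step costs no more than a level-$0$ refinement. Summing over the $h$ levels gives the update bound. Initialization performs one refinement per level, and $\sum_{i<h}2^i=O(n)$.
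\end{proof}

\section{Approximation Ratio}\label{sec:ratio}

We now show that a refinement adds only $O(\delta)$ to the relative error.

\begin{lemma}[Refinement]\label{lem:refine}
Let $t_0\le t\le T$ and $\gamma\le1$. Suppose that the parent is $\gamma$-valid until $T$ and has fewer than $h$ layers. Suppose also that $2(T-t)\le K$ and $|L^+|\le QK/2$. Then the refinement is well defined, and the child is $(\gamma+48\delta)$-valid until $T$.
\end{lemma}

Fix $t'\in[t,T]$ and write $\OPT=\OPT_{t'}$. Let $y$ be the flow provided by (V1) for the parent, so that
\[
w(y)\le(1+\gamma)\OPT\le2\OPT.
\]
Call the vertices of $V_{t'}\setminus V_t$ \emph{new}. There are at most $K$ of them, and each meets at most one arc of $y$. Every arc of $y$ with both ends in $V_t$ lies in $G$: it either lies in the parent's graph or has an end in $V_t\setminus V_{t_0}\subseteq L^+$.

Deleting the arcs at new vertices from $y$ leaves a flow in $G$ of defect at most $K$. Thus Lemma~\ref{lem:anchor} applies, and its part~(a) gives
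\begin{equation}\label{eq:lambda}
\lambda K\le2\OPT.
\end{equation}
It follows that $|L^+|\lambda\le Q\cdot\OPT$, which is (V2) for the appended layer. The other layers inherit (V2) from the parent. It remains to prove (V1).

\subsection{Path decomposition}

Form a directed multigraph from the arcs of $y$, called \emph{forward}, and the reversals of the arcs of $x$, called \emph{backward}. Its net outflow at $v$ is
\[
e(v)=\net_y(v)-\net_x(v).
\]
Decompose it into cycles and paths so that each vertex $v$ starts $\max\{e(v),0\}$ paths and ends $\max\{-e(v),0\}$ paths.

A vertex is \emph{special} if it is new or is defective for $x$. Let $\cA$ be the family of paths with at least one special end. Let $\cN$ contain the other paths and all the cycles.

We will modify these families by replacing subwalks with forward arcs. Consider any family $\cW$ of walks whose backward arcs reverse distinct members of the multiset $x$. Let $x+\cW$ be the flow obtained from $x$ by removing those members and adding the forward arcs. The \emph{net cost} $\sigma(\cW)$ is the total forward length minus the total backward length. Then
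\[
w(x+\cW)=w(x)+\sigma(\cW),
\]
and the net outflows of $x+\cW$ depend only on the ends of the walks. In particular,
\begin{equation}\label{eq:split}
w(y)=w(x)+\sigma(\cA)+\sigma(\cN).
\end{equation}

\begin{lemma}\label{lem:paths}
The family $\cA$ has at most $17K$ paths, and $x+\cA$ is feasible at time $t'$. The flow $x+\cN$ is in $G$ and has the same defect as $x$.
\end{lemma}

\begin{proof}
A new vertex has $|e(v)|\le1$. A vertex contributing $a\ge1$ to $\df(x)$ has $|e(v)|\le a+1\le2a$. Hence
\[
|\cA|\le K+2\df(x)\le17K.
\]
A new vertex meets at most one arc of the multigraph, so it can occur only as an end of a path in $\cA$. Thus $\cN$ lies in $G$.

At a special vertex, $x+\cA$ has the net outflow of $y$, and $x+\cN$ has the net outflow of $x$. At any other vertex, both $\net_x(v)$ and $\net_y(v)$ belong to $\Gamma(v)$, so $|e(v)|\le1$. At most one path starts or ends there. Each of $x+\cA$ and $x+\cN$ therefore has one of these two allowed net outflows at $v$.
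\end{proof}

Call a forward arc \emph{lost} if both its ends are in $V_t$ and its edge is absent from the child's graph. By Steps~3 and~4, a lost arc of $y$ either belongs to some $F_j$ or is longer than $\lambda$. We remove these two kinds in turn.

\subsection{Bypassing dense regions}

\begin{lemma}\label{lem:dense}
There is a family $\cA_1$ of walks, with the same ends as $\cA$, such that every lost arc of $\cA_1$ is longer than $\lambda$, the total forward length of $\cA_1$ is at most $3\OPT$, and
\[
w(x+\cA_1)\le w(y)+18\delta\OPT.
\]
The arcs at new vertices are unchanged, and all other arcs lie in $G$.
\end{lemma}

\begin{proof}
Scan each path of $\cA$ from its start. Suppose that the scan reaches a forward arc belonging to a component $C$ of some $F_j$. Let $Z$ be the subpath from the tail of this arc to the last vertex of the path that lies in $C$. Replace $Z$ by the path $P_Z$ between its ends in the spanning tree of $C$, using forward arcs. Resume the scan at the end of $Z$.

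Let $\cA_1$ be the resulting family. Tree edges belong to the child's backbone, so every remaining lost arc is longer than $\lambda$. Both ends of each $Z$ lie in $V_t$. Hence $Z$ contains no new vertex and lies in $G$.

Each path uses each pair $(j,C)$ at most once. Let $\ell$ be the total length of all replacement paths. Lemmas~\ref{lem:trees} and~\ref{lem:paths}, together with (V2), give
\[
\ell\le17K\sum_j\frac{8|L_j|\lambda_j}{D}
\le\frac{136hQK}{D}\,\OPT
\le\delta\OPT.
\]
The forward length of $\cA_1$ is therefore at most $w(y)+\ell\le3\OPT$.

A removed subpath may have had negative net cost, so we must also bound the savings that were discarded. Close each $Z$ by traversing $P_Z$ in the opposite direction, again using forward arcs. Apply all these closed walks, together with $\cN$, to $x$. Their backward arcs are distinct. By Lemma~\ref{lem:paths}, the result is a flow in $G$ with the same defect as $x$. Lemma~\ref{lem:anchor}(c) yields
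\[
\sigma(\cN)+\sum_Z\sigma(Z)+\ell\ge-8\delta\lambda K.
\]
Consequently,
\[
\sigma(\cA_1)
=\sigma(\cA)-\sum_Z\sigma(Z)+\ell
\le\sigma(\cA)+\sigma(\cN)+2\ell+8\delta\lambda K.
\]
The claim follows from~\eqref{eq:lambda} and~\eqref{eq:split}.
\end{proof}

\subsection{Routing long arcs through landmarks}

Regard the new vertices as marked. Every special vertex is now marked, so every walk in $\cA_1$ has a marked end. Cut each walk at all its visits to marked vertices. Each resulting \emph{segment} has at least one marked end and has no marked interior vertex.

\begin{lemma}\label{lem:segment}
Suppose that a segment contains a lost arc. If its forward length is $Y$ and its backward length is $B$, then $Y>\lambda$ and $B\le4\delta Y$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:dense} gives $Y>\lambda$. If the segment is a single arc, then $B=0$. If $\lambda=0$, then $B\le w(x)=0$.

Otherwise $r>0$, and the interior vertices form a walk in $G$ of length at most $B+Y$. Split this walk into runs, starting a new run at the first vertex whose distance along the walk from the current run's start exceeds $r$. There are at most $1+(B+Y)/r$ runs. Each lies in a ball $B_G(v,r)$ centered at an unmarked vertex.

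Every backward arc of the segment meets an interior vertex, and these arcs reverse distinct members of $x$. By Lemma~\ref{lem:landmarks}(c) and $r\le\lambda<Y$,
\[
B\le\delta r\left(1+\frac{B+Y}{r}\right)\le\delta(B+2Y).
\]
Since $\delta\le1/2$, this implies $B\le4\delta Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Replace every segment that contains a lost arc. If it runs from $u$ to $v$, use the following forward arcs, omitting loops:
\begin{itemize}
\item If $u$ or $v$ is new, use the single arc $(u,v)$.
\item Otherwise, let $p$ be the hub of a marked end, and use $(u,p)$ and $(p,v)$. Both lie in the child's graph.
\end{itemize}
By Lemma~\ref{lem:landmarks}(b) and the triangle inequality, the replacement has length at most
\[
d(u,v)+2\delta\lambda\le B+Y+2\delta Y.
\]
The segment had net cost $Y-B$. By Lemma~\ref{lem:segment}, the increase is at most $2B+2\delta Y\le10\delta Y$.

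Let $\cA_2$ be the resulting family. Summing over the segments and applying Lemma~\ref{lem:dense} gives
\[
w(x+\cA_2)\le w(y)+18\delta\OPT+30\delta\OPT\le(1+\gamma+48\delta)\OPT.
\]
The walks of $\cA_2$ have the same ends as those of $\cA$, so $x+\cA_2$ is feasible at time $t'$. No lost arc remains, and the surviving arcs of $x$ lie in the backbone. Each new vertex still meets at most one arc. This proves (V1), and (V2) was established above.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that the level-$i$ sketch for time $t$ has $h-i$ layers and is $48\delta(h-i)$-valid until $t+4\cdot2^i$.

For $i=h$, this follows from Lemma~\ref{lem:convert}, because the graph of the sketch is complete on $V_0$. For $i<h$, set $T=t+4\cdot2^i$. By~\eqref{eq:parent},
\[
T\le t_0+7\cdot2^i\le t_0+4\cdot2^{i+1},
\]
so the parent is valid until $T$ by induction. Its error is at most $48\delta h\le\varepsilon/4$. We have $2(T-t)=K_i$, and~\eqref{eq:Lplus} bounds $|L^+|$. Lemma~\ref{lem:refine} proves the claim.

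Take $i=0$ and $t'=t$ in (V1). The graph used in the output step contains a feasible flow of cost at most $(1+\varepsilon/4)\OPT_t$. The reported matching therefore costs at most
\[
(1+\delta)(1+\varepsilon/4)\OPT_t\le(1+\varepsilon)\OPT_t.
\]

Lemma~\ref{lem:time} bounds the update time within a phase. To keep the bound in the worst case, we overlap consecutive phases. After $n/8$ updates of a phase, take a snapshot of the current points. Its size $n'$ lies in $[3n/4,5n/4]$. Initialize a new structure on this snapshot during the next $n/32$ updates, placing those updates in a queue. During the following $n/32$ updates, process two queued updates for each one that arrives.

The new structure has then caught up, having processed $n/16<n'/8$ updates, and it takes over. The old structure, which supplied the output in the meantime, has processed $3n/16<n/4$ updates. The overlap increases the work per update by a constant factor.
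\end{proof}

\section{Lower Bound on the Update Time}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Starting from the empty instance, insert $q$ request--server pairs. Let $\alpha\ge1$ be the algorithm's ratio on $2q$ points, and fix $0<\theta<1/(\alpha q)$. Every perfect matching $\pi$ defines a metric $d_\pi$ in which matched points are at distance $\theta$ and all other distinct points are at distance $1$.

The adversary maintains a bipartite graph $J$ on the $2q$ points, initially complete. It answers $1$ to every query between distinct points on the same side. On a request--server query $rs$, it checks whether $J-rs$ has a perfect matching. If so, it deletes $rs$ and answers $1$. Otherwise it answers $\theta$, and $rs$ belongs to every perfect matching of $J$ from then on.

After the last update, $d_\pi$ agrees with all answers for every perfect matching $\pi$ of $J$. Under $d_\pi$, the matching $\pi$ costs $q\theta$, and every other matching costs at least $1>\alpha q\theta$. The algorithm must output $\pi$, so $J$ has a unique perfect matching. Write it as $\{r_1s_1,\ldots,r_qs_q\}$. For every $i<j$, at least one of $r_is_j$ and $r_js_i$ must have been deleted. The algorithm therefore made at least $\binom q2$ queries in $q$ updates.
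\end{proof}

\section{Conclusion}

For every fixed $\varepsilon>0$, the deterministic update complexity of $(1+\varepsilon)$-approximate bipartite matching in general metrics is $n^{1+o(1)}$. For balanced instances, our upper and lower bounds differ by a polylogarithmic factor. The reason is that a solution allowed to omit $O(K)$ points remains a useful reference for $K$ updates, and only $O(K)$ paths must be rerouted when the graph around it is sparsified.

We have not optimized the powers of $1/\varepsilon$ and $\log n$, and we have not implemented the algorithm. It remains open whether comparable bounds hold when points carry arbitrary masses, so that one update can move a large part of the total supply.

\section*{AI use statement}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem[Agarwal and Sharathkumar(2014)]{AS14}
P.~K. Agarwal and R.~Sharathkumar.
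Approximation algorithms for bipartite matching with metric and geometric costs.
In \emph{STOC}, 2014.

\bibitem[Awerbuch et al.(1998)]{ABCP98}
B.~Awerbuch, B.~Berger, L.~Cowen, and D.~Peleg.
Near-linear time construction of sparse neighborhood covers.
\emph{SIAM Journal on Computing}, 28(1):263--277, 1998.

\bibitem[Bentley and Saxe(1980)]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{Journal of Algorithms}, 1(4):301--358, 1980.

\bibitem[van den Brand et al.(2023)]{Brand23}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{FOCS}, 2023.

\bibitem[Eppstein et al.(1997)]{EGIN97}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig.
Sparsification: A technique for speeding up dynamic graph algorithms.
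\emph{Journal of the ACM}, 44(5):669--696, 1997.

\bibitem[Fox(2024)]{Fox24}
E.~Fox.
A simple deterministic near-linear time approximation scheme for transshipment with arbitrary positive edge costs.
In \emph{ESA}, 2024. arXiv:2307.07440.

\bibitem[Goranci et al.(2025a)]{Goranci25a}
G.~Goranci, P.~Kiss, N.~Patel, M.~P. Seybold, E.~Szilagyi, and D.~W. Zheng.
Fully dynamic Euclidean bi-chromatic matching in sublinear update time.
In \emph{ICML}, 2025.

\bibitem[Goranci et al.(2025b)]{Goranci25b}
G.~Goranci, S.~H.-C. Jiang, P.~Kiss, Q.~Kong, Y.~Qian, and E.~Szilagyi.
Tree embedding in high dimensions: Dynamic and massively parallel.
arXiv:2510.22490, 2025.

\bibitem[Gupta and Peng(2013)]{GP13}
M.~Gupta and R.~Peng.
Fully dynamic $(1+\varepsilon)$-approximate matchings.
In \emph{FOCS}, 2013.

\bibitem[Mills-Tettey et al.(2007)]{MSD07}
G.~A. Mills-Tettey, A.~Stentz, and M.~B. Dias.
The dynamic Hungarian algorithm for the assignment problem with changing costs.
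Technical report, Carnegie Mellon University, 2007.

\bibitem[Overmars(1983)]{Overmars83}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
Springer, 1983.

\bibitem[Raghvendra(2016)]{Raghvendra16}
S.~Raghvendra.
A robust and optimal online algorithm for minimum metric bipartite matching.
In \emph{APPROX/RANDOM}, 2016.

\bibitem[Seth et al.(2026)]{Seth26}
R.~Seth, M.~Garg, S.~Bhore, S.~Raghvendra, and S.~Das.
Efficient algorithms for incremental metric bipartite matching.
In \emph{ICLR}, 2026.

\bibitem[Sherman(2017)]{Sherman17}
J.~Sherman.
Generalized preconditioning and undirected minimum-cost flow.
In \emph{SODA}, 2017.

\bibitem[Sleator and Tarjan(1983)]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem[Xu and Ding(2023)]{XD23}
X.~Xu and H.~Ding.
A novel skip orthogonal list for dynamic optimal transport problem.
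arXiv:2310.18446, 2023.

\end{thebibliography}
\end{document}
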